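\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\IX}{I_{\fX}}
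\newcommand{\SX}{S_{\fX}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\oQ}{\overline Q}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Trop}{Trop}

\begin{document}
\title[Tropicalization of stable maps via marked points]{Tropicalization of families of stable maps\\ via marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T20; Secondary 14G22, 14H10}
\keywords{Tropicalization, stable map, stable curve, continuity, polyhedrality, Berkovich space}

\begin{abstract}
Yu proved that the tropical curves attached to a compact family of non-archimedean analytic stable maps vary continuously and sweep out a polyhedral set.
We give a short proof.
Once suitable marked points are added, the stable model of each source curve computes the tropicalization of the map.
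The vertices of the tropical curve are then given by the valuations of finitely many invertible functions on the base, and both assertions follow from this formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider an analytic space $X$ over a complete discretely valued field $k$, with a strictly semi-stable formal model $\fX$.
The model defines a map $\tau$ from $X$ onto a simplicial complex $\SX$, and $\tau$ turns analytic curves in $X$ into tropical curves in $\SX$.
Yu \cite{Yu} described how these tropical curves behave in families.
The purpose of this paper is to give a simpler proof of his result.

Fix a K\"ahler structure on $X$ with respect to $\fX$, integers $g,n\ge0$ and a real number $A>0$.
Write $M_{g,n}(\SX,A)$ for the set of simple parametrized tropical curves in $\SX$ with $n$ marked points, genus $g$ and degree at most $A$.
It is a compact space glued from finitely many polytopes (Theorem \ref{thm:space}).
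Given a strictly $k$-analytic space $T$ and a family over $T$ of $n$-pointed genus $g$ stable maps into $X$ of degree at most $A$, tropicalizing the fibers defines a map of sets
\[\tau_T\colon T\longrightarrow M_{g,n}(\SX,A).\]

\begin{thm*}[Yu; see Theorem \ref{thm:main}]\leavevmode
\begin{enumerate}[(i)]
\item The map $\tau_T$ is continuous.
\item It sends every compact strictly analytic domain of $T$ onto a polyhedral set. In particular, its image is polyhedral when $T$ is compact.
\end{enumerate}
\end{thm*}

Compactness in (ii) is implicit in \cite{Yu} and cannot be dropped (Remark \ref{rem:compact}).
For the universal family we obtain the following (Corollary \ref{cor:stack}).

\begin{cor*}
Tropicalization is continuous on the moduli stack $\Mbar_{g,n}(X,A)$ of stable maps, and the realizable tropical curves form a compact polyhedral subset of $M_{g,n}(\SX,A)$.
\end{cor*}

We deduce both parts of the theorem from one formula.
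After replacing an affinoid $T$ by finitely many affinoids that map onto it, $\tau_T(t)$ is described by a fixed graph with fixed weights, whose vertices have coordinates $\val b_{v,i}(t)$ for invertible functions $b_{v,i}$ (Proposition \ref{prop:formula}).
Three observations lead to it.
\begin{enumerate}[(a)]
\item If $\phi$ and $\phi-1$ are invertible on an open annulus, then $\val\phi$ has constant sign.
By marking the zeros of suitable forms $q_j$ and of their differences, we can therefore force each disc and annulus of the stable model of a fiber into a single chart of $X$.
There is no need to extend the map to a nodal model of the family.
\item The position of a vertex is the image in $\SX$ of any section passing through a smooth point of the corresponding component.
\item One need not prove that weights stay constant under deformation.
They are bounded, and each choice of weights cuts out an affinoid domain of the base.
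A finite closed cover is enough for continuity as well as for polyhedrality.
\end{enumerate}

\medskip
\paragraph{\textbf{Discussion and related works}}
In \cite{Yu}, continuity is proved with semi-stable subdivisions of $\SX$, $\ell$-adic vanishing cycles, and the theorem of \cite{YuG} on formal models of families of stable maps.
Polyhedrality is then derived from continuity, from quantifier elimination for rigid subanalytic sets \cite{Lip}, and from the subanalyticity of their connected components.
We use none of these.
Our inputs are the foundations of formal geometry, the structure of a single analytic curve, the moduli stack of stable pointed curves, and the Bieri--Groves theorem for compact analytic spaces (Theorem \ref{thm:BG}).
The last one says nothing about curves.
Some input of this kind is unavoidable, as part (ii) for constant maps shows, and \cite{Yu} uses a stronger, subanalytic version of it.

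The closest other works concern algebraic families of curves in toric varieties.
Ranganathan \cite[Theorem D]{Ran} proves continuity and polyhedrality there, in residue characteristic zero, using logarithmic stable maps and Artin fans.
Christ, He and Tyomkin \cite{CHT} tropicalize such families after altering the base to a strictly semi-stable pair.
The principle that edge lengths and vertex positions are valuations of functions on the base underlies these papers, as well as those of Gross and Siebert \cite{GS} and of Abramovich, Caporaso and Payne \cite{ACP}.
Our contribution is a short route to this principle for an arbitrary analytic base and target $X$ as above, with neither logarithmic moduli spaces nor a semi-stable model of the base.

Adding marked points in order to control a map by a stable curve is the idea of de Jong's three-point lemma \cite[\S4]{dJ}.
It also inspired the formal model theorem of \cite{YuG}, whose reduction to algebraic curves we borrow in Lemma \ref{lem:projective}.
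Proposition \ref{prop:marking} is a weaker, fiberwise substitute for that theorem.
Keel and Yu \cite{KY} add marked points to reduce a continuity statement to the toric case.
The fact about annuli in (a) is a familiar one in non-archimedean function theory.

\medskip
\paragraph{\textbf{Outline of the paper}}
Sections \ref{sec:settings}--\ref{sec:space} set up the objects in the statement and reprove what we need about them, so that no result of \cite{Yu} is assumed.
The proof itself occupies Sections \ref{sec:marking} and \ref{sec:main}.

\section{Basic settings}\label{sec:settings}

In this section, we fix notation and quote two classical results.

Let $\varpi$ be a uniformizer of the valuation ring $k^\circ$, with $\val\varpi=1$.
Let $\fX$ be a finitely presented strictly semi-stable formal scheme over $k^\circ$, with generic fiber $X$.
The irreducible components $D_i$, $i\in\IX$, of its special fiber are Cartier divisors with sum $\operatorname{div}(\varpi)$.
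Put $D_I=\bigcap_{i\in I}D_i$.
The \emph{Clemens polytope} $\SX\subset\R^{\IX}$ is the union of those faces $\Delta^I$ of the standard simplex for which $D_I\ne\emptyset$.
For $x\in\SX$, put $I(x)=\{i\mid x^i>0\}$.

A \emph{chart} is an affine open $\fU\subset\fX$ on which each $D_i$ has an equation $u_i$.
The $u_i$ are invertible on $\fU_\eta$, and the continuous map $\tau\colon X\to\SX$ is given there by
\[\tau=(\val u_i)_{i\in\IX}.\]

A family of stable maps $(C\to T,(s_i),f)$ consists of a proper flat family of connected nodal curves, disjoint sections $s_1,\dots,s_n$ of its smooth locus, and a morphism $f\colon C\to X$, with finite automorphism groups on the fibers.
The last condition will play no role.
A \emph{geometric point} of $T$ is a point with values in a complete algebraically closed extension $K$ of $k$.

\medskip
Let $C$ be a pointed proper connected nodal curve over such a field $K$.
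By a \emph{model} of $C$ we mean a proper flat nodal curve $\cC$ over $K^\circ$ with generic fiber $C$, in which the marked points reduce to distinct smooth points.
The following facts are in \cite{BL85} and \cite[\S\S2--4]{BPR}; for singular $C$, apply them to the normalization.

\begin{thm}\label{thm:curves}\leavevmode
\begin{enumerate}[(i)]
\item Under the reduction map of a model, the preimage of a smooth closed point is an open disc.
The preimage of a node with \'etale-local equation $zz'=a$ is $\{zz'=a,\ |z|<1,\ |z'|<1\}$.
This is an open annulus if $a\neq0$, and two open discs glued at their centers if $a=0$.
We call these discs and annuli the \emph{pieces} of the model.
\item The generic point of a component $\cC_v$ of the special fiber has a unique preimage $\zeta_v$.
It is the limit point of every end of a piece that corresponds to a branch of $\cC_v$.
\item An invertible function on $\{\epsilon<|z|<1\}$, where $0\le\epsilon<1$, has valuation $c+m\val z$ for some $c\in\R$ and $m\in\Z$.
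An invertible function on an open disc has constant valuation.
\item Any two models are dominated by a third.
\end{enumerate}
\end{thm}

We call a subset of $\R^l$ \emph{polyhedral} if it is a finite boolean combination of rational affine half-spaces.
Coordinate projections of polyhedral sets are polyhedral.

\begin{thm}[{\cite{BG}, \cite[Corollary 6.2.2]{Ber}, \cite[Th\'eor\`eme 3.2]{Duc}}]\label{thm:BG}
If $b_1,\dots,b_l$ are invertible functions on a compact strictly $k$-analytic space, then the image of $(\val b_1,\dots,\val b_l)$ is a polyhedral subset of $\R^l$.
\end{thm}

\section{Parametrized tropical curves and adapted models}\label{sec:tropical}

In this section, we recall the tropicalization of one curve.
It is convenient to allow edges of length zero at first.

\begin{defin}
A \emph{weighted graph} $\beta=(G,w)$ consists of
\begin{enumerate}[(i)]
\item a finite connected graph $G$, possibly with loops and multiple edges, with an integer $g(v)\ge0$ at each vertex and a list of $n$ marked vertices, repetitions allowed;
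\item a vector $w_e\in\Z^{\IX}$ for each oriented edge $e$, which changes sign with the orientation.
\end{enumerate}
Its genus is $b_1(G)+\sum_v g(v)$.
We write $\sigma_v$ for the sum of the $w_e$ over the oriented edges starting at $v$.
Let $P_\beta$ be the set of families $x=(x_v)$ of points of $\SX$ such that, for each edge $e$ from $v$ to $v'$,
\[x_{v'}-x_v\in\R_{\ge0}\,w_e\qquad\text{and}\qquad[x_v,x_{v'}]\subset\SX .\]
\end{defin}

A segment lies in $\SX$ exactly when its ends lie in a common face, so $P_\beta$ is compact and polyhedral.
Given $x\in P_\beta$, an edge is \emph{collapsed} if its ends have the same position.
A vertex $v$ is \emph{superfluous} if it is unmarked, $g(v)=0$, $\sigma_v=0$, and it lies on exactly two edges, neither of them a loop.
A \emph{parametrized tropical curve} is a pair $(\beta,x)$ without collapsed edges, taken up to isomorphism.
It is \emph{simple} if it has no superfluous vertex.
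These are the notions of \cite[\S3]{Yu}.

There are two genus-preserving moves on pairs $(\beta,x)$.
\begin{enumerate}
\item[(C)] Contract a collapsed edge. The genera and marks of its ends are combined; if it is a loop, the genus of its vertex goes up by one.
\item[(E)] Erase a superfluous vertex, merging its two edges into one edge of the same weight.
\end{enumerate}
Applying (C) as long as possible, and then (E) as long as possible, yields a simple parametrized tropical curve, which we denote by $[\beta,x]$.

\begin{lem}\label{lem:moves}
Neither move changes $[\beta,x]$.
\end{lem}
\begin{proof}
This is clear for (C).
If an edge at a superfluous vertex is collapsed, then erasing the vertex is the same as contracting that edge.
Otherwise the vertex is still superfluous after all contractions, and is erased anyway.
\end{proof}

Now let $C$ be an $n$-pointed curve over $K$ as in Section \ref{sec:settings}, and let $f\colon C\to X$ be a morphism.

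\begin{defin}
A model of $C$ is \emph{adapted} to $f$ if $f$ maps each of its pieces into the generic fiber of some chart.
\end{defin}

Take an adapted model.
Let $G$ be the dual graph of its special fiber, with the geometric genera and the marks, and put $x_v=\tau f(\zeta_v)$.
By Theorem \ref{thm:curves}, $\tau f$ is constant on each disc.
Hence
\begin{equation}\label{eq:vertex}
\tau f(y)=x_v\quad\text{if $y$ reduces to a smooth point of the special fiber lying on $\cC_v$.}
\end{equation}
Let $e$ be an edge from $v$ to $v'$, with equation $zz'=a_e$ and with $|z|\to1$ at $\zeta_v$.
If $a_e\ne0$, then $\tau f=x_v+\val(z)\,w_e$ on its annulus, for a unique $w_e\in\Z^{\IX}$.
If $a_e=0$, then $x_v=x_{v'}$ and we put $w_e=0$.
With the convention $\infty\cdot0=0$, used throughout, we have in both cases
\begin{equation}\label{eq:edge}
x_{v'}-x_v=\val(a_e)\,w_e .
\end{equation}
Thus $x\in P_\beta$ for $\beta=(G,w)$, and we set $\Trop(f)=[\beta,x]$.

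This does not depend on the adapted model.
Indeed, the pieces of a dominating model lie in those of the given one, so it is adapted too.
Its graph arises from $G$ by subdividing edges and attaching trees of genus zero on which $\tau f$ is constant, and the moves undo these changes.
We conclude by Lemma \ref{lem:moves} and Theorem \ref{thm:curves}(iv).

By semi-stable reduction, there is a model such that $f$ extends to a morphism $\ff$ from its formal completion to $\fX$.
Such a model is adapted, and it is the kind used in \cite[\S3]{Yu}.
So $\Trop(f)$ is the tropical curve defined there, the nodes of $C$ giving collapsed edges.
Such a model also shows that $\Trop(f)$ is unchanged when $K$ is enlarged.

\section{K\"ahler structures and degrees}\label{sec:Kahler}

In this section, we check that tropicalization does not increase the degree.
This is what makes $\tau_T$ well defined.

A \emph{simple density} is a family of numbers $\omega_{I,j}\in(0,+\infty]$, for faces $\Delta^I$ of $\SX$ and $j\in\IX$, which is non-decreasing in $I$, with $\omega_{I,j}=+\infty$ when $D_{I\cup\{j\}}=\emptyset$.
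We put
\[\deg(\beta,x)=\sum_v\max_j\ \omega_{I(x_v),j}\,|\sigma_v^j| .\]
(In \cite{Yu}, the indices with $D_{I(x_v)\cup\{j\}}=\emptyset$ are omitted.
For a parametrized tropical curve, $\sigma_v^j=0$ at those indices, so the two definitions agree.)
The triangle inequality gives
\begin{equation}\label{eq:degree}
\deg[\beta,x]\le\deg(\beta,x).
\end{equation}

A K\"ahler structure enters only through its curvature, a family of ample classes $\kappa_I\in N^1(D_I)_\R$ compatible with restriction.
It induces the simple density
\[\omega_{I,j}=\inf\bigl\{Z\cdot\kappa_I\ \big|\ Z\in\overline{\mathrm{NE}}(D_I),\ |Z\cdot D_j|=1\bigr\}.\]
Choose a model on which $f$ extends to $\ff$.
The effective cycle $Z_v=\ff_*[\cC_v]$ lies in $D_{I(x_v)}$, and the degree of $f$ is
$\deg f=\sum_v Z_v\cdot\kappa_{I(x_v)}$
(see \cite[\S\S3--5]{YuG}; the reader may take this as the definition).

\begin{prop}\label{prop:degree}
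We have $\deg\Trop(f)\le\deg f$.
\end{prop}
\begin{proof}
Fix $v$ and $j$.
Divide the canonical section of $\ff^*\cO(D_j)$ by a constant of valuation $x_v^j$.
It then reduces to a nonzero rational section on the normalization of $\cC_v$.
By the slope formula \cite[Theorem 5.15]{BPR}, the order of this section at a point is the outgoing slope of $\val(u_j\circ f)$ at $\zeta_v$ in the corresponding direction.
That slope is $w_e^j$ at the branch of an edge $e$, and zero elsewhere.
Summing the orders gives $\sigma_v^j=Z_v\cdot D_j$.

The definition of $\omega$ now yields $\omega_{I(x_v),j}|\sigma_v^j|\le Z_v\cdot\kappa_{I(x_v)}$.
(It applies to $Z_v$, because $Z_v$ specializes to an effective cycle with the same intersection numbers over a finite extension of the residue field of $k$.)
Take the maximum over $j$, sum over $v$, and use \eqref{eq:degree}.
\end{proof}

\section{The space of tropical curves}\label{sec:space}

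This section is purely combinatorial.
Fix a simple density, and abbreviate $M=M_{g,n}(\SX,A)$.

Prescribing the sets $I(x_v)$ and the set of collapsed edges divides $P_\beta$ into finitely many relatively open convex polytopes, the \emph{cells}.
The \emph{combinatorial type} $\alpha$ of a simple curve $(\beta,x)$ is $\beta$ together with the sets $I(x_v)$.
We write $Q_\alpha$ for the cell containing $x$, and use the letter $\alpha$ for the underlying weighted graph too.
The curves of type $\alpha$ form the \emph{open stratum} $Q_\alpha/\Aut(\alpha)$.
(The finite group $\Aut(\alpha)$ is suppressed in \cite{Yu}, where $Q_\alpha$ is described in affinely equivalent coordinates.)

Suppose that $\alpha$ occurs in $M$.
On the closure $\oQ_\alpha$ the sets $I(x_v)$ can only shrink, so by \eqref{eq:degree} we have a map
\[\iota_\alpha\colon\oQ_\alpha\longrightarrow M,\qquad x\longmapsto[\alpha,x].\]
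As in \cite[\S6]{Yu}, we glue $M$ from these closed polytopes: it has the quotient topology for $\coprod\oQ_\alpha\to M$.
A subset of $M$ is \emph{polyhedral} if its preimage in every $Q_\alpha$ is polyhedral.

\begin{thm}\label{thm:space}
The space $M$ is compact Hausdorff and has finitely many open strata.
\end{thm}

\begin{lem}\label{lem:bound}
There is a constant $B$ such that $|w_e^j|\le B$ for every curve in $M$ and all $e$, $j$.
Only finitely many types occur in $M$.
\end{lem}
\begin{proof}
The degree bound gives a constant $B$ with $\sum_v\max_j|\sigma_v^j|\le B$.
Suppose that $w_e^j>0$ for an edge $e$ starting at $v_0$.
Sum $\sigma_v^j$ over the vertices with $x_v^j\le x_{v_0}^j$.
Edges inside this set cancel.
Every edge leaving it contributes a positive number, and $e$ is such an edge.
So $w_e^j\le B$.

We count vertices as in \cite{Yu}.
A vertex of valence $1$ or $2$ is marked, or has positive genus, or has $\sigma_v\ne0$.
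There are thus at most $B+g+n$ of them.
Since $\sum_v(\text{valence}(v)-2)=2b_1(G)-2\le2g-2$, the numbers of vertices and edges are bounded.
\end{proof}

\begin{lem}\label{lem:cell}
For each cell $Q$ of $P_\beta$ there are a type $\alpha$ and a coordinate projection $p$, with $p(Q)\subset Q_\alpha$, such that $[\beta,x]=[\alpha,p(x)]$ for all $x\in\oQ$.
\end{lem}
\begin{proof}
One sequence of moves computes $[\beta,x]$ for all $x\in Q$; it defines $\alpha$ and $p$.
The same moves can be made on $\oQ$, since collapsed edges stay collapsed and being superfluous does not depend on $x$.
Apply Lemma \ref{lem:moves}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
By Lemma \ref{lem:bound}, $M$ is a quotient of a finite disjoint union of compact polytopes.
It remains to see that the relation $[\beta,x]=[\beta',x']$ is closed in $P_\beta\times P_{\beta'}$.
By Lemma \ref{lem:cell}, it is the union of the finitely many closed sets $\{(x,x')\in\oQ\times\oQ{}'\mid\theta p(x)=p'(x')\}$, where $Q,Q'$ are cells and $\theta$ is an isomorphism between the associated types.
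\end{proof}

\begin{cor}\label{cor:realization}
Let $Z\subset P_\beta$ be a polyhedral set such that $[\beta,x]\in M$ for all $x\in Z$.
Then the map $Z\to M$, $x\mapsto[\beta,x]$, is continuous and has polyhedral image.
\end{cor}
\begin{proof}
Let $Q$ be a cell meeting $Z$, and take $\alpha$, $p$ from Lemma \ref{lem:cell}.
Then $\alpha$ occurs in $M$, and our map equals $\iota_\alpha\circ p$ on $Z\cap\oQ$.
These sets form a finite closed cover of $Z$, whence continuity.
The image of $Z\cap Q$ lies in the stratum of $\alpha$, and its preimage in $Q_\alpha$ is the polyhedral set $\Aut(\alpha)\cdot p(Z\cap Q)$.
\end{proof}

\section{Adding marked points}\label{sec:marking}

In this section, $T$ is strictly $k$-affinoid and $(C\to T,(s_i),f)$ is a family of stable maps into $X$.
A \emph{cover} of $T$ is a finite, jointly surjective family of morphisms from strictly $k$-affinoid spaces.
A statement holds \emph{after passing to a cover} if it holds for the pullback of the family to each member of some cover.

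\begin{prop}\label{prop:marking}
After passing to a cover, there are further sections $s_{n+1},\dots,s_N$ such that
\begin{enumerate}[(i)]
\item $(C,s_1,\dots,s_N)$ is the analytification of a stable pointed curve over $\Spec\cO(T)$;
\item for each geometric point $t$, the stable model of $(C_t,s_1(t),\dots,s_N(t))$ is adapted to $f_t$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:annulus}
If $\phi$ and $\phi-1$ are invertible on $\{\epsilon<|z|<1\}$, where $0\le\epsilon<1$, then $\val\phi$ is everywhere positive, everywhere zero, or everywhere negative.
\end{lem}
\begin{proof}
Both $\val\phi$ and $\val(\phi-1)$ are affine functions of $\val z$, which ranges over an open interval.
If the lemma failed, $\val\phi$ would change sign.
But $\val(\phi-1)=\min(\val\phi,0)$ wherever $\val\phi\neq0$, so $\val(\phi-1)$ would not be affine.
\end{proof}

The next lemma is routine formal geometry.
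It makes no claim about the singularities of the special fiber.

\begin{lem}\label{lem:projective}
After passing to a cover, there are an admissible $k^\circ$-algebra $R$ with $\cO(T)=R[1/\varpi]$ and a closed subscheme $\cP\subset\mathbb P^m_R$ whose formal completion is a formal model of $C$ over $\Spf R$, such that $f$ extends to a morphism from this completion to $\fX$.
\end{lem}
\begin{proof}
By Raynaud's theorem \cite[Theorem 4.1]{BL1}, the morphisms $C\to T$ and $f$ have formal models $\fC\to\fT$ and $\fC\to\fX$.
As $C\to T$ is flat, we can make $\fC\to\fT$ flat by admissible blow-ups \cite[Theorem 5.2]{BL2}.
It is proper, being a model of a proper morphism \cite[Corollary 4.4]{Tem}, and by flatness its fibers have dimension one.

A proper flat family of curves is projective \'etale-locally on the base \cite[Tag 0E6F]{Stacks}.
After an \'etale covering of $\fT$, we may therefore assume that $\fT=\Spf R$ and that the special fiber $\fC_s$ carries an ample line bundle.
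This bundle lifts to $\fC$, because coherent $H^2$ vanishes on $\fC_s$.
By Grothendieck's existence theorem \cite[Th\'eor\`eme 5.4.5]{EGA}, $\fC$ is the completion of a projective $R$-scheme.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:marking}]
Take $\cP$ as in Lemma \ref{lem:projective}.
Then $C$ is the analytification of the nodal curve $\cP[1/\varpi]$.
The sections $s_i$ are algebraic, being maps from an affinoid to a projective space.

\medskip\noindent\emph{Step 1: describing the charts by inequalities.}
The non-vanishing loci of homogeneous forms over $R$ are a basis for the topology of the special fiber $\cP_s$.
So we can choose forms $q_0,\dots,q_r$, with $r\ge1$, whose non-vanishing loci cover $\cP_s$ and each map into a chart of $\fX$.
Taking powers, we give them a common degree $d>0$.
As they have no common zero on $\cP_s$, the points of $C$ that reduce into $\{q_j\neq0\}$ form the closed set
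\[V_j=\bigl\{\,|q_l|\le|q_j|\text{ for all }l\,\bigr\}.\]
Thus the $V_j$ cover $C$, and $f$ maps each of them into the generic fiber of a chart.
Changing the forms modulo $\varpi$ does not change the $V_j$.

\medskip\noindent\emph{Step 2: choosing the marked points.}
Fix a geometric point $t_0\in T(K)$, and put
\[H=\prod_j q_j\cdot\prod_{j<l}(q_j-q_l).\]
By Bertini's theorem, a general form of degree $d$ over $K$ has only simple zeros on $C_{t_0}$, all at smooth unmarked points, and two general forms have no common zero there.
Any two factors of $H$ are linearly independent combinations of the $q_j$.
Hence, for a general tuple $(q_j)$ over $K$, the form $H$ has only simple zeros on $C_{t_0}$, all at smooth unmarked points.
The tuples with coefficients in the infinite set $\varpi k^\circ$ are Zariski dense.
Adding one of them, we may assume that our tuple has this property.

The zero scheme of $H$ is proper over $\Spec\cO(T)$.
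Above the image of $t_0$, it is \'etale and avoids the nodes and the $s_i$.
It is therefore finite \'etale, and avoids the nodes and the $s_i$, over a Zariski neighborhood.
Replace $T$ by a strictly affinoid neighborhood of the point under $t_0$, and then by a finite \'etale covering, so that the zero scheme splits into disjoint sections $s_{n+1},\dots,s_N$.
By compactness, finitely many choices of $t_0$ give a cover of the original $T$.
Each component of a fiber contains zeros of $q_0$, $q_1$ and $q_0-q_1$, hence three marked points.
This proves (i).

\medskip\noindent\emph{Step 3: the stable models are adapted.}
Let $\Omega$ be a piece of the stable model of a geometric fiber.
If $\Omega$ is an annulus, it contains no marked point; put $\Omega^*=\Omega$.
If $\Omega$ is a disc, it contains at most one, which we take as its center; let $\Omega^*$ be the punctured disc.
For $j\ne l$, both $q_j/q_l$ and $q_j/q_l-1$ are invertible on $\Omega^*$.
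By Lemma \ref{lem:annulus}, the sign of $\val(q_j/q_l)$ is constant there.
So any $V_j$ that meets $\Omega^*$ contains $\Omega^*$ and, being closed, contains $\Omega$.
This proves (ii).
\end{proof}

\section{Continuity and polyhedrality}\label{sec:main}

Let $T$ be a strictly $k$-analytic space carrying a family $(C\to T,(s_i),f)$ of $n$-pointed genus $g$ stable maps into $X$ of degree at most $A$.
By Proposition \ref{prop:degree}, the rule $\tau_T(t)=\Trop(f_t)$ defines a map $T\to M_{g,n}(\SX,A)$.
It is compatible with pullback of families.

\begin{thm}\label{thm:main}
The map $\tau_T$ is continuous, and it sends every compact strictly analytic domain of $T$ onto a polyhedral subset of $M_{g,n}(\SX,A)$.
\end{thm}

The theorem will follow from an explicit formula.

\begin{prop}\label{prop:formula}
Suppose that $T$ is strictly affinoid.
After passing to a cover, there are a weighted graph $\beta$ and invertible functions $b_{v,i}$ on $T$, indexed by its vertices $v$ and by $i\in\IX$, such that for all $t\in T$,
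\[x(t):=\bigl(\val b_{v,i}(t)\bigr)_{v,i}\in P_\beta\qquad\text{and}\qquad\tau_T(t)=[\beta,x(t)].\]
\end{prop}

We recall the usual local description of stable curves (\cite[\S1]{DM}, \cite[Theorem 2.7]{Knu}; see also \cite[\S6]{Hol}).
The Deligne--Mumford stack $\Mbar_{g,N}$ is proper over $\Z$, with finite diagonal.
It has an \'etale covering by finitely many affine schemes $U=\Spec\Lambda$ of finite type of the following kind.
There are a graph $G$ with genera and marks, an element $a_e\in\Lambda$ for each edge, and a section $\rho_v$ of the smooth locus of the universal curve for each vertex, such that at every geometric point $y$ of $U$:
\begin{enumerate}
\item[(U1)] the dual graph of the fiber is obtained from $G$ by contracting the edges with $a_e(y)\ne0$, and the node of any other edge $e$ has \'etale-local equation $zz'=a_e$;
\item[(U2)] $\rho_v(y)$ lies on the component corresponding to the image of $v$.
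\end{enumerate}
To find $U$ near a curve with dual graph $G$, take an \'etale neighborhood on which the nodes, their branches, their equations, and a section through each component are defined, and on which no other nodes occur.
Then (U1) and (U2) hold at the generizations of the given point.
They propagate along each irreducible component of a locus where the set of vanishing $a_e$ is constant, since separating the nodes there gives a smooth proper family.
It remains to remove the closures of such components when they miss the given point.

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Add marked points as in Proposition \ref{prop:marking}.
They define a morphism $\Spec\cO(T)\to\Mbar_{g,N}$.

\medskip\noindent\emph{Step 1: the graph.}
For $U=\Spec\Lambda$ as above, the scheme $Y=\Spec\cO(T)\times_{\Mbar_{g,N}}U$ is finite over $\Spec\cO(T)\times U$.
Choose finitely many generators of $\Lambda$, and let $T_U\subset Y^{\mathrm{an}}$ be the locus where they have norm at most $1$.
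It is finite over the product of $T$ with a closed unit polydisc, hence strictly affinoid.

A geometric point of $T$ gives a $K$-point of $\Mbar_{g,N}$.
This extends to a $K^\circ$-point by properness, and the latter lifts to some $U$ because $K^\circ$ is strictly henselian.
So the $T_U$ form a cover, and we replace $T$ by one of them.
Now each geometric point $t$ defines a homomorphism $\Lambda\to K^\circ$, along which the universal curve pulls back to the stable model of $C_t$.
By (U1), the dual graph of this model is $G$ with the edges satisfying $\val a_e(t)=0$ contracted.
From now on we keep only the first $n$ marks on these graphs.

\medskip\noindent\emph{Step 2: the positions.}
Put $x_v(t)=\tau f(\rho_v(t))$.
Covering $T$ by affinoid domains, we may assume that each $f\circ\rho_v$ maps $T$ into the generic fiber of one chart.
Then $x_v^i=\val b_{v,i}$, where $b_{v,i}=u_i\circ f\circ\rho_v$ is invertible.
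The stable model of $C_t$ is adapted, so it computes $\tau_T(t)$.
By (U2) and \eqref{eq:vertex}, it places the image of $v$ at $x_v(t)$.

\medskip\noindent\emph{Step 3: the weights.}
For a system of weights $w$ on $G$, let $T_w\subset T$ be the locus where
\begin{equation}\label{eq:Tw}
x_{v'}(t)-x_v(t)=\val(a_e(t))\,w_e\qquad\text{for each edge $e$ from $v$ to $v'$.}
\end{equation}
Equivalently, $\bigl|a_e^{w_e^i}\,b_{v,i}/b_{v',i}\bigr|=1$ for all oriented edges $e$ and all $i$ with $w_e^i\ge0$.
So $T_w$ is a strictly affinoid domain, possibly empty.

Given $t$, let $w(t)$ be the weights of the stable model of $C_t$, extended by zero to the contracted edges.
Then $t\in T_{w(t)}$ by \eqref{eq:edge}.
An edge with $w_e(t)\neq0$ is not collapsed, so its weight survives in $\tau_T(t)$ and is bounded by Lemma \ref{lem:bound}.
Hence finitely many $T_w$ cover $T$.

Finally, let $t\in T_w$ and $\beta=(G,w)$.
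If $\val a_e(t)>0$, then \eqref{eq:Tw} forces $w_e=w_e(t)$; when $a_e(t)=0$, both are zero.
If $\val a_e(t)=0$, then $e$ is collapsed.
So $x(t)\in P_\beta$, and contracting the edges of the second kind turns $(\beta,x(t))$ into the pair given by the stable model.
Lemma \ref{lem:moves} gives $\tau_T(t)=[\beta,x(t)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each point of $T$ has a neighborhood that is a finite union of strictly affinoid domains, and a compact strictly analytic domain is such a union.
So we may take $T$ strictly affinoid, and prove that $\tau_T$ is continuous with polyhedral image.
A cover $\coprod T_a\to T$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map.
Both assertions can therefore be checked on its members, and we may use Proposition \ref{prop:formula}.
The map $x\colon T\to P_\beta$ is continuous, and its image $Z$ is polyhedral by Theorem \ref{thm:BG}.
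Corollary \ref{cor:realization}, applied to $Z$, finishes the proof.
\end{proof}

\begin{rem}\label{rem:compact}
The polyhedrality statement in \cite{Yu} does not mention compactness, but its proof begins by taking $T$ affinoid.
For arbitrary $T$, the statement has to be read on compact domains, as above.
Indeed, suppose that $\SX$ has an edge.
Choose a rigid point of $X$ above each rational point of this edge, and let $T$ be their disjoint union.
The constant maps from three-pointed lines to these points form a family whose tropical image is the set of rational points of a segment.
\end{rem}

\begin{cor}\label{cor:stack}
The map $\Mbar_{g,n}(X,A)\to M_{g,n}(\SX,A)$ given by tropicalization is continuous, and its image is compact and polyhedral.
\end{cor}
\begin{proof}
By the non-archimedean Gromov compactness theorem \cite{YuG}, which we use only here, $\Mbar_{g,n}(X,A)$ is a compact $k$-analytic stack.
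It thus has an atlas $T$ that is a compact strictly $k$-analytic space, and it carries the quotient topology.
Apply Theorem \ref{thm:main} to $T$.
\end{proof}

\end{document}
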